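\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PosSLP}{\mathrm{PosSLP}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\title{Approximating Recursive and Branching\\ Concurrent Stochastic Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Etessami and Yannakakis asked whether the termination value of a single-exit Recursive Concurrent Stochastic Game (1-RCSG) is easier to approximate than to compute exactly. The same question was later raised for the reachability value of a Branching Concurrent Stochastic Game (BCSG). We answer both, and the answers are opposite.

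The reachability value of a BCSG can be approximated to within $\epsilon$ in deterministic time polynomial in the size of the game and $\log(1/\epsilon)$. No bound in the polynomial hierarchy was known. For termination the same holds up to a perturbation: in polynomial time we approximate a number that lies between the value of a 1-RCSG and its value after an exponentially small change to its calls. Consequently the value itself can be approximated in time polynomial in the size, $\log(1/\epsilon)$ and $\log(1/\eta)$, where $\eta$ is a lower bound on the nonzero non-termination values. The algorithms rest on a general method that finds vectors whose entries are doubly exponentially close together, using a solver for max-norm contractions that has only polynomially many bits of precision.

Some such dependence on $\eta$ is unavoidable unless PosSLP is in P. We reduce the exact quantitative termination problem for 1-RCSGs to the problem of distinguishing value $1$ from a value doubly exponentially close to $0$. Thus the qualitative, quantitative and approximation problems for 1-RCSGs are all polynomial-time equivalent, and every nontrivial approximation is hard for PosSLP and for the square-root sum problem.
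\end{abstract}

\section{Introduction}

Recursive Concurrent Stochastic Games, introduced by Etessami and Yannakakis \cite{EY08}, are zero-sum games played on probabilistic procedural programs. A game consists of finitely many finite components that may call each other, and at certain vertices the two players move simultaneously. If components may have several exits, the basic questions are undecidable. The single-exit games (1-RCSGs) are decidable. They are also the game version of multi-type branching processes, with termination of the program corresponding to extinction of the population. In that form they are called Branching Concurrent Stochastic Games (BCSGs), and they have a second natural objective, \emph{reachability}, which is to produce an individual of a given type \cite{EMSY19}.

It was shown in \cite{EY08} that the termination value of a 1-RCSG can be compared with a rational in PSPACE, and that even deciding whether it equals $1$ is as hard as the square-root sum problem. That paper closes by asking whether \emph{approximating} the value can be done more efficiently. Etessami, Martinov, Stewart and Yannakakis \cite{EMSY19} asked this again for both objectives of BCSGs. They noted that they had neither an upper bound in the polynomial hierarchy nor a square-root sum lower bound for either one.

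There was good reason to expect approximation to be easier. It is in P for branching processes and branching MDPs \cite{ESY17,ESY20,ESY18}, and in TFNP for turn-based branching games \cite{ESY20,ESY18} and for finite-state concurrent games \cite{AC26}. Yet in each of these classes the exact problem is hard for PosSLP, the problem of deciding whether an arithmetic circuit computes a positive integer \cite{ABKM09}.

We show that the expectation is right for reachability. The reachability values of a BCSG can be approximated to $k$ bits in deterministic polynomial time (Theorem~\ref{thm:reach}).

We show that it is wrong for termination. Given a 1-RCSG and a rational $p$, we construct a 1-RCSG whose value is $1$ if the given game has value at least $p$, and is doubly exponentially small otherwise (Theorem~\ref{thm:gap}). So the qualitative, quantitative and approximation problems of \cite{EY08} are a single problem up to polynomial-time reductions, and every nontrivial approximation is PosSLP-hard. In this sense recursion and concurrency together are harder than either alone.

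We also locate the source of this hardness. For every 1-RCSG we compute in polynomial time a bound on its value that is nearly attained once each call is perturbed by $2^{-k}$ (Theorem~\ref{thm:main}). It follows that the value can be approximated, and the qualitative problem decided, in polynomial time whenever no vertex has a non-termination value that is positive but smaller than $2^{-\mathrm{poly}}$ (Corollary~\ref{cor:eta}). This covers all turn-based games, and finite-state games need no such condition. It also follows that the critical call probability, at which almost-sure termination is lost, can be approximated in polynomial time in every game (Corollary~\ref{cor:critical}).

Both sides start from one observation: a recursive call is a $2\times2$ matrix game with linear entries (Lemma~\ref{lem:call}). This makes the equations of a 1-RCSG homogeneous. For the lower bound, homogeneity lets us run a whole game at an infinitesimal scale inside a critical branching process. For the upper bounds, it makes the equations nonexpansive in logarithmic coordinates, where the recent polynomial-time algorithm for max-norm contractions \cite{OAI26,Fea26} applies.

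That algorithm alone is not enough. Near-optimal play can require doubly exponentially small probabilities \cite{HKM09}, and a vector that satisfies the equations to polynomially many bits can be far from the values. Our main tool (Theorem~\ref{thm:search}) overcomes this by running a binary search for the difference of every pair of coordinates at once. We never learn which of these searches a given round has advanced, but we prove that one of them has.

\medskip
\noindent{\bf Related work.}
The upper bounds use the contraction algorithm of OpenAI \cite{OAI26}, in the form given by Fearnley \cite{Fea26}, as a black box. It solves discounted Shapley games and turn-based stochastic games in polynomial time. The lower bounds do not use it. For the exact problems, the PSPACE bound of \cite{EY08} has been lowered to the counting hierarchy by general results on the theory of the reals \cite{Mei26,OAI26b}.

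For finite-state concurrent games, Frederiksen and Miltersen \cite{FM13} introduced floating-point strategies and placed approximation in TFNP[NP]. Asadi and Chatterjee \cite{AC26} improved this to TFNP by also guessing value vectors that are sums of a few powers of two. Both rely on the stability of values under relative perturbations \cite{Sol03}. Our Lemma~\ref{lem:bend} plays the same role in the presence of calls, but we find the vectors rather than guess them.

We use a simple case of the preprocessing of Frank and Tardos \cite{FT87}, and Lemma~\ref{lem:lp} searches for a rescaling in the spirit of Chubanov \cite{Chu15}. The reduction from a quantitative to a qualitative problem extends the one in \cite{EY08}, which applies only to finite-state games. Hardness of approximation was known for recursive Markov chains with two exits \cite{EY09}. The chain of square roots that we use for amplification is a standard example of slow convergence for Newton's method \cite{SEY15}.

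Section~\ref{sec:basics} defines the games and states the results that we quote. Section~\ref{sec:hom} gives the homogeneous equations, and Section~\ref{sec:search} the search method. Section~\ref{sec:upper} proves the upper bounds and Section~\ref{sec:lower} the lower bounds.

\section{Basics}\label{sec:basics}

A \emph{1-RCSG} $A$ consists of finitely many components. Each has entry nodes, one exit node, internal nodes and boxes. A box is labelled by a component. It has a call port for each entry of that component, and one return port. Nodes and ports are called \emph{vertices}. Apart from exits and call ports, a vertex is either \emph{probabilistic}, with a rational distribution on its successors, or a \emph{play} vertex, whose successor is determined by two moves that the players choose simultaneously.

At a call port the box is pushed on a stack and the called component is entered. At an exit a box is popped and play resumes from its return port. Play \emph{terminates} if it reaches an exit with an empty stack. Player 1 maximizes the probability of termination and player 2 minimizes it. We write $q^*_u$ for the value of the game started at $u$, and $|A|$ for the encoding size of $A$. See \cite{EY08} for the full definitions. We are concerned with three problems.
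\begin{enumerate}[(1)]
\item The \emph{qualitative} problem: is $q^*_u=1$?
\item The \emph{quantitative} problem: given a rational $p$, is $q^*_u\ge p$? Is $q^*_u\le p$?
\item The \emph{approximation} problem: compute $q^*_u$ to within a given $\epsilon>0$.
\end{enumerate}

In a \emph{BCSG} \cite{EMSY19} there is a population of individuals of finitely many types. For each individual the players choose moves simultaneously, and these determine a rational distribution on its offspring. In the \emph{reachability} game one player maximizes, and the other minimizes, the probability that an individual of a target type ever appears.

It is convenient to work with the \emph{survival values} $y^*=\one-q^*$. Put $a\oplus b=a+b-ab$. Let $\Val(M)$ be the value of the matrix game $M$ in which the maximizer picks the row. A \emph{system} $y=Q(y)$ has variables $y_1,\dots,y_n$ and two constants $y_0=1$ and $y_\bot=0$. Each right-hand side $Q_i$ has one of three forms, whose arguments are variables or constants:
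\begin{enumerate}[(1)]
\item an \emph{average} $\sum_t p_ty_t$, where $p$ is a rational probability distribution;
\item a \emph{play} $\Val(M)$, where each entry of $M$ is some $y_t$;
\item a \emph{call} $y_j\oplus y_k$.
\end{enumerate}
The map $Q:[0,1]^n\to[0,1]^n$ is monotone and continuous. A vector $y\in[0,1]^n$ is a \emph{subsolution} if $y\le Q(y)$ and a \emph{supersolution} if $y\ge Q(y)$. The greatest fixed point (GFP) is the greatest subsolution, and the least fixed point (LFP) is the least supersolution.

\begin{proposition}[\cite{EY08,EMSY19}]\label{prop:sys}
The following translations take polynomial time.
\begin{enumerate}[\em(1)]
\item The survival values of a 1-RCSG are the GFP of a system.
\item The GFP of any system consists of survival values of a 1-RCSG.
\item The reachability values of a BCSG are coordinates of the LFP of a system.
\end{enumerate}
\end{proposition}
\begin{proof}
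By \cite{EY08}, $q^*$ is the LFP of the following equations: $x_u=1$ at an exit, an average at a probabilistic vertex, a matrix game value at a play vertex, and at a call port the product of the variables of the entry and the return port. Substituting $x=\one-y$ gives (1), with player 2 choosing the rows.

For (2), use one component for each variable. Represent an argument $y_t$ by a box labelled $t$ whose return port leads to the exit. Represent $0$ by an edge to the exit, $1$ by an edge to a dead end, and a call by two arguments in series. Eliminating the variables of all vertices other than the entries gives back the system.

By \cite{EMSY19}, the non-reachability values of a BCSG are the GFP of equations $x_i=\Val(A_i(x))$. The entries of $A_i(x)$ are polynomials with nonnegative coefficients summing to at most $1$. Introduce variables for these polynomials and, by repeated squaring, for their monomials. Substituting $x=\one-y$ gives (3).
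\end{proof}

We quote two further results. The first is due to OpenAI \cite[Section 6]{OAI26}; see \cite[Theorem 4.1]{Fea26}.

\begin{theorem}\label{thm:contr}
There is a deterministic algorithm with the following behaviour. Given rationals $\gamma,\epsilon\in(0,1)$ and an oracle for a map $G:[0,1]^N\to[0,1]^N$ with $\|G(x)-G(x')\|_\infty\le(1-\gamma)\|x-x'\|_\infty$, it finds $x$ with $\|G(x)-x\|_\infty\le\epsilon$. Its running time is polynomial in $N$ and the bit sizes of $\gamma$, $\epsilon$ and the oracle's answers.
\end{theorem}

The second follows from the degree and coefficient bounds for quantifier elimination \cite[Theorem 14.16]{BPR06} together with Cauchy's root bound.

\begin{lemma}\label{lem:sep}
There is a polynomial $s$ with the following property. Suppose that $\alpha\neq0$ is the only real number satisfying some formula of length $\ell$ in the theory of the reals, with two blocks of quantifiers and polynomials of degree at most $3$. Then $|\alpha|\ge2^{-2^{s(\ell)}}$.
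\end{lemma}

Being a subsolution or a supersolution is an existential condition, since one can quantify over the mixed strategies. So Lemma~\ref{lem:sep} applies to the coordinates of the GFP and LFP of a system, and to their rational linear combinations.

A \emph{float} is a number $m2^e$, where the integers $m$ and $e$ are written in binary. Floats of polynomial size can be doubly exponentially small. All algorithms below run on ordinary Turing machines.

\section{Homogeneous minimax equations}\label{sec:hom}

\begin{lemma}\label{lem:call}
If $c>0$ and $0\le a,b\le c$, then
\[\Val\mat{a}{c}{a+b}{b}=a+b-\frac{ab}{c}.\]
\end{lemma}
\begin{proof}
The row strategy $(a/c,\,1-a/c)$ gets this payoff against both columns. The column strategy $(1-b/c,\,b/c)$ concedes it against both rows.
\end{proof}

Given a system $Q$, write every right-hand side as the value of a matrix $M_i(y)$. An average is a $1\times1$ matrix, and for a call $y_j\oplus y_k$ we take
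\[M_i(y)=\mat{y_j}{y_0}{y_j+y_k}{y_k}.\]
Let $F_i(y)=\Val(M_i(y))$, where now $y_0$ is also treated as an argument. Then $F$ is defined on all nonnegative vectors, and it is monotone and homogeneous of degree one. By Lemma~\ref{lem:call} it agrees with $Q$ when $y_0=1$ and $y\in[0,1]^n$.

We treat subsolutions and supersolutions together by fixing a sign $\sigma$. The sign is $+1$ for subsolutions and $-1$ for supersolutions. Say that $y$ is \emph{good at $i$} if $\sigma(F_i(y)-y_i)\ge0$.

Suppose that $y_i>0$ and put $r_t=y_t/y_i$. Each entry of the matrix $\sigma(M_i(y)-y_i)/y_i$, in which $y_i$ is subtracted from every entry, is a sum of \emph{terms}:
\begin{itemize}
\item an entry $\sum_tp_ty_t$, or a single $y_t$, gives the terms $p_t\,\sigma(r_t-1)$;
\item the entry $y_j+y_k$ gives the two terms $\sigma r_j$ and $\sigma(r_k-1)$.
\end{itemize}
In the second case $j$ and $k$ may be interchanged, so a call has two \emph{splittings} into terms. For $0\le\kappa<1$, let $B_i^\kappa(y)$ be the matrix obtained by replacing each term $\tau$ with $\tau-\kappa|\tau|$, and then transposing if $\sigma=-1$. Since $\Val(-M^{\top})=-\Val(M)$, the vector $y$ is good at $i$ if and only if $\Val(B^0_i(y))\ge0$.

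The stronger condition $\Val(B_i^\kappa(y))\ge0$ survives rounding, because it allows a small relative error in every term. The next lemma shows that it can be arranged by perturbing only the calls. Let $F^\delta$ be obtained from $F$ by replacing each entry $y_j+y_k$ with
\[\max(y_j,y_k)+(1-\sigma\delta)\min(y_j,y_k).\]

\begin{lemma}\label{lem:bend}
Let $0<\delta\le1/2$ and $0<\kappa\le\delta/(10(n+2))$. Let $w\in[0,1]^n$, with $w_0=1$, satisfy $\sigma(F^\delta_i(w)-w_i)\ge0$ for all $i\ge1$. Then there is a piecewise linear function $\varphi$, with $\varphi(0)=0$ and all slopes between $1$ and $1-\sigma\delta$, such that the vector $h_t=\varphi(w_t)$ has the following property. For every $i\ge1$ with $w_i>0$, we have $\Val(B_i^\kappa(h))\ge0$ for some splitting.
\end{lemma}
\begin{proof}
Let $0=v_0<v_1<\dots<v_m=1$ be the distinct numbers among $0,1,w_1,\dots,w_n$. Put
\[s_l=(1+3\kappa)^{-\sigma(m+1-l)}\qquad(1\le l\le m+1).\]
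Let $\varphi$ have slope $s_l$ on $[v_{l-1},v_l]$ and slope $s_{m+1}$ beyond $1$. So $\varphi$ is convex if $\sigma=+1$ and concave if $\sigma=-1$. Since $m\le n+1$,
\begin{equation}\label{eq:slopes}
(1+3\kappa)^{m+1}\le e^{0.3\delta}\le1+\delta ,
\end{equation}
and the slopes lie in the stated range.

Fix $i$ with $w_i=v_l>0$. Put $\mu=\min(s_l,s_{l+1})$ and $\Lambda=(1+\kappa)\mu$. If $\sigma(w_t-w_i)\ge0$, then $|h_t-h_i|\ge(1+3\kappa)\mu|w_t-w_i|$. Otherwise $|h_t-h_i|\le\mu|w_t-w_i|$. As $(1-\kappa)(1+3\kappa)\ge1+\kappa$, in both cases
\begin{equation}\label{eq:diff}
\sigma(h_t-h_i)-\kappa|h_t-h_i|\ \ge\ \Lambda\,\sigma(w_t-w_i).
\end{equation}
This includes $t=0$ and $t=\bot$.

For a call, choose the splitting with $w_j\le w_k$. We claim that
\begin{equation}\label{eq:bare}
\sigma h_j-\kappa h_j\ \ge\ \Lambda\,\sigma(1-\sigma\delta)w_j .
\end{equation}
Let $s_{\min}$ and $s_{\max}=(1+3\kappa)^ms_{\min}$ be the extreme slopes. Then $(1+\kappa)s_{\min}\le\Lambda\le s_{\max}$. If $\sigma=+1$, then by \eqref{eq:slopes}
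\[(1-\kappa)h_j\ge(1-\kappa)s_{\min}w_j\ge(1-\delta)s_{\max}w_j\ge(1-\delta)\Lambda w_j.\]
If $\sigma=-1$, then $(1+\kappa)h_j\le(1+\kappa)s_{\max}w_j\le(1+\delta)\Lambda w_j$. This proves the claim.

Let $M_i^\delta$ be the matrix that defines $F_i^\delta$. By \eqref{eq:diff} and \eqref{eq:bare}, $B_i^\kappa(h)$ is entrywise at least $(\Lambda/h_i)\,\sigma(M_i^\delta(w)-w_i)$, transposed if $\sigma=-1$. The value of the latter matrix is $(\Lambda/h_i)\,\sigma(F^\delta_i(w)-w_i)\ge0$.
\end{proof}

\section{Searching at doubly exponential precision}\label{sec:search}

This section is independent of games. Let $L$ be a positive integer, written in binary. A \emph{grid} is a finite set $S\subseteq[-L,L]$ of floats whose $j$th smallest element can be computed from $j$ in polynomial time. For $C\subseteq S$, let $\lfloor v\rfloor_C$ be the largest element of $C\cup\{-\infty\}$ that is at most $v$. On vectors this acts coordinatewise.

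Let $I$ be a set of $N$ indices. For each $i\in I$ we are given an integer \emph{cap} $b_i\in[0,L]$ and a \emph{test} $\Pi_i$. A test is a polynomial-time predicate on $(S\cup\{-\infty\})^I$, and it need not be monotone. Consider vectors in $(\real\cup\{-\infty\})^I$ that are at most $b$.
\begin{itemize}
\item Such a vector $x$ is \emph{certified} if, for every $i$ with $x_i$ finite, $\Pi_i(u)$ holds for \emph{some} $u\le x-x_i\one$.
\item Such a vector $z$ is \emph{robust} if, for every $i$ with $z_i$ finite, $z_i\ge-L$ and $\Pi_i(u)$ holds for \emph{all} $u\ge\lfloor z-z_i\one\rfloor_S$.
\end{itemize}

\begin{theorem}\label{thm:search}
One can compute a certified vector $x$ such that $x\ge z$ for every robust $z$. Each finite entry of $x$ is output as a sum of at most $N$ floats. The running time is polynomial in $N$, $\log|S|$, $\log L$, and the time needed to produce a grid element or evaluate a test.
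\end{theorem}

The point is that the time depends on the number of grid elements and not on their spacing.

\begin{proof}
We first make the tests monotone as we go. When the algorithm asks about $\Pi_i(u)$, answer as follows.
\begin{itemize}
\item Answer yes if $u\ge u'$ for some $u'$ on which $\Pi_i$ has already been found true.
\item Answer no if $u\le u'$ for some $u'$ on which it has already been found false.
\item Otherwise evaluate $\Pi_i(u)$.
\end{itemize}
Then no vector found true ever lies below a vector found false. Define $\bar\Pi_i$ to accept $u$ if $u$ lies above a vector found true, or if $\Pi_i$ holds on all $u'\ge u$. This predicate is monotone and agrees with all answers given so far. The algorithm is deterministic, so we may analyse it as if it ran against the fixed monotone tests $\bar\Pi_i$. A robust vector remains robust for these tests.

Put $R=NL+1$. For $C\subseteq S$ define $T:\real^I\to\real^I$ by
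\[T_i(x)=\max\Big\{-R,\ \min\big\{b_i,\ \max_u\min_{t}\,(x_t-u_t)\big\}\Big\},\]
where $u$ ranges over the vectors in $(C\cup\{-\infty\})^I$ accepted by $\bar\Pi_i$. The map $T$ is monotone, and $T(x-\theta\one)\ge T(x)-\theta\one$ for $\theta\ge0$. Hence it is nonexpansive in the max norm. For $-R<\xi\le b_i$,
\begin{equation}\label{eq:T}
T_i(x)\ge\xi\quad\Longleftrightarrow\quad\bar\Pi_i\text{ accepts }\lfloor x-\xi\one\rfloor_C .
\end{equation}
The number $T_i(x)$ is $-R$, or $b_i$, or $x_t-c$ for some $t\in I$ and $c\in C$. So it can be found with $N|C|+1$ tests. Let $x^C$ be the greatest vector with $x\le T(x)$. It satisfies $-R\le x^C_i\le b_i$, and it can only increase when $C$ grows.

\begin{lemma}\label{lem:coarse}
Given $C$ as a list, we can compute $x^C$ in polynomial time, with each entry a sum of at most $N$ floats. We can also compare its entries, and their differences, with $-L$ and with the elements of $C$.
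\end{lemma}
\begin{proof}
The inequality $x\le T(x)$ is a union of systems of difference constraints. To obtain one of them, choose for each $i$ either the constraint $x_i\le-R$, or an accepted $u$ together with the constraints $x_i\le b_i$ and $x_i\le x_t-u_t$ for all $t$. Such a system is solvable if and only if it has no negative cycle. Its greatest solution is then given by shortest paths, each ending with a cap or with $-R$. The vector $x^C$ is the largest of these greatest solutions.

Thus which system and which paths give $x^C$, and the outcomes of the required comparisons, depend only on the signs of certain sums. Each such sum has at most $K=2N+1$ summands, and each summand is plus or minus an element of $C\cup\{L,R\}\cup\{b_i:i\in I\}$.

We replace these floats by integers of polynomial length, preserving all such signs. Let all their mantissas be less than $2^\beta$ in absolute value, and choose $g$ with $2^g>K2^\beta$. Sort the exponents, and cut the list into blocks wherever two consecutive exponents differ by more than $g$. Shift the blocks so that these differences become $g$ and the least exponent becomes $0$. In any of our sums, a block with least exponent $e$ contributes a multiple of $2^e$, and all lower blocks together contribute less than $2^e$ in absolute value. So, both before and after the shift, the sign is that of the highest block with a nonzero contribution.

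It therefore suffices to compute $x^C$ for integer data. From the integer solution we read off a system that it satisfies, using \eqref{eq:T}. The shortest paths of that system then give $x^C$ for the original data.

Assume now that the data are integers, so that $x^C$ is an integer vector. Put $W=R+\max_ib_i$, $\rho=1/(4N)$ and $\gamma=\rho/W$. The map $G(x)=(1-\gamma)T(x)+\gamma b$ is a monotone contraction of a cube of side $W$, and $T\le G\le T+\rho\one$. Let $\hat x$ be its fixed point. Since $x^C\le G(x^C)$, we have $x^C\le\hat x$.

For the other direction, note that for each $i$ at most one $\theta\in\{0,\rho,\dots,N\rho\}$ has $\lceil\hat x_i-\theta\rceil\ne\lceil\hat x_i-\theta-\rho\rceil$. Choose $\theta$ for which this happens for no $i$, and put $v=\lceil\hat x-\theta\one\rceil$. Then $T(v)$ is an integer vector, and
\[T(v)\ \ge\ T(\hat x)-\theta\one\ \ge\ \hat x-(\theta+\rho)\one .\]
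Hence $T(v)\ge v$. So $v\le x^C$, and $\hat x\le x^C+\frac14\one$.

By Theorem~\ref{thm:contr} we can find a point that $G$ moves by at most $\gamma/8$. It is within $1/8$ of $\hat x$, so rounding it to the nearest integer vector gives $x^C$.
\end{proof}

For $c\in C\cup\{-\infty\}$, the \emph{gap above $c$} is the set of elements of $S$ that lie strictly between $c$ and the next element of $C$ (or $+\infty$). The algorithm starts with $C=\emptyset$ and performs $N^2(\lfloor\log_2|S|\rfloor+1)+1$ rounds. In each round it does the following.
\begin{enumerate}[(1)]
\item Compute $x=x^C$.
\item For each pair $(i,t)$, let $c$ be the largest element of $C\cup\{-\infty\}$ with $c\le x_t-x_i$, and let $c'$ be the largest with $c'<x_t-x_i$. Mark the gaps above $c$ and above $c'$.
\item Add to $C$ a median element of every nonempty marked gap.
\end{enumerate}
Each round adds at most $2N^2$ elements, so the algorithm runs in polynomial time.

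Fix a robust $z$, and put $a_{it}=\lfloor z_t-z_i\rfloor_S$ when $z_i$ is finite. Call a round \emph{bad} if $x\not\ge z$. We claim that in a bad round some $a_{it}$ lies in a marked gap.

Let $M$ be the set of indices at which $z_i-x_i$ attains its maximum, which is positive. Let $x'$ be obtained from $x$ by adding a small $\epsilon>0$ to the entries in $M$. Then $x'\le b$, and
\[x'_t-x'_i\ \ge\ z_t-z_i\qquad\text{for all $i\in M$ and all $t$.}\]
For $i\notin M$ we have $x'_i=x_i\le T_i(x)\le T_i(x')$. Since $x$ is the greatest solution, some $i\in M$ must have $x'_i>T_i(x')$. By \eqref{eq:T}, $\bar\Pi_i$ rejects $\lfloor x'-x'_i\one\rfloor_C$. As $z$ is robust, there is a $t$ with
\[\lfloor x'_t-x'_i\rfloor_C\ <\ a_{it}\ \le\ z_t-z_i\ \le\ x'_t-x'_i .\]
So $a_{it}$ lies in the gap above $\lfloor x'_t-x'_i\rfloor_C$. For small $\epsilon$ this element is $c$ if $t\in M$, and $c'$ otherwise. The claim follows.

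When the gap containing $a_{it}$ is marked, either $a_{it}$ enters $C$ or the size of its gap is at least halved. This can happen at most $\lfloor\log_2|S|\rfloor+1$ times for each pair. Hence some round is not bad. Since $x^C$ never decreases, the vector $x$ of the last round satisfies $x\ge z$.

It remains to deal with entries equal to $-R$, which need not pass any test. Let $J$ be the least set that contains every $i$ with $x_i\ge-L$, and that contains $t$ whenever $x_t\ge x_i-L$ for some $i\in J$. For $i\in J$ we have $x_i\ge-NL>-R$. So by \eqref{eq:T} a query about $u=\lfloor x-x_i\one\rfloor_C$ is answered yes. This means that $\Pi_i$ itself has been found true on some $u'\le u$. Moreover $u_t=-\infty$ for $t\notin J$, because $x_t-x_i<-L$.

Set the entries of $x$ outside $J$ to $-\infty$. The resulting vector is certified. It is still at least $z$, since every $i$ with $z_i$ finite belongs to $J$.
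\end{proof}

Our tests will have to evaluate matrix games whose entries are floats. Written out in full these entries have exponentially many bits, so we cannot solve the linear program directly. Instead we apply Theorem~\ref{thm:search} to find the orders of magnitude of a good strategy. Below, $|B|$ denotes the matrix of absolute values of the entries of $B$.

\begin{lemma}\label{lem:lp}
There is a polynomial-time algorithm that, given a matrix $B$ of floats and a power of two $\kappa<1$, accepts if $\Val(B-\kappa|B|)\ge0$ and rejects if $\Val(B)<0$.
\end{lemma}
\begin{proof}
Let $D=B-\kappa|B|$, and let $I$ be the set of its $m$ rows. Suppose that $D$ is scaled to an integer matrix with entries of at most $\ell$ bits. Here $\ell$ may be exponential, but it has polynomially many digits. Put $L=m(\ell+m)$. Let $S$ consist of the integers in $[-L,L]$, let all caps be $0$, and put $\kappa'=\kappa/(4m^2)$.

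The test $\Pi_i(u)$ first resets $u_i$ to $0$. For each column $c$ it computes $H_c=\max_t2^{u_t}|D_{tc}|$, and it ignores the columns with $H_c=0$. It rounds each number $2^{u_t}D_{tc}/H_c\in[-1,1]$ up to a multiple $E_{tc}$ of $\kappa'$. It accepts if there is $\xi\in[0,1]^I$ with
\[\xi_i\ge\tfrac12\qquad\text{and}\qquad\sum_t\xi_tE_{tc}\ge0\ \text{ for all }c .\]
This is a linear program of polynomial size. Our algorithm computes the vector $x$ of Theorem~\ref{thm:search}, and accepts if $x$ has a finite entry.

Suppose that $\Val(D)\ge0$. Let $p$ be a vertex of the polytope of distributions with $p^\top D\ge0$. By Cramer's rule its nonzero entries are at least $2^{-L}$. Put $z_t=\lceil\log_2p_t\rceil$, which is $-\infty$ if $p_t=0$. If $z_i$ is finite and $u\ge z-z_i\one$, then the test is passed by $\xi_t=p_t2^{-z_i-u_t}$, where $\xi_t=0$ if $p_t=0$. So $z$ is robust, and the algorithm accepts.

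Conversely, suppose that it accepts. For each $i$ with $x_i$ finite, take the $u$ and $\xi$ that certify $x$ at $i$, and put $p^i_t=\xi_t2^{u_t+x_i}$. Then $p^i_t\le2^{x_t}$ and $p^i_i\ge2^{x_i}/2$. Also, for every column $c$,
\[\sum_tp^i_tD_{tc}\ \ge\ -m\kappa'2^{x_i}H_c\ \ge\ -m\kappa'\sum_t2^{x_t}|D_{tc}| .\]
The sum $p$ of the vectors $p^i$ is nonzero and satisfies $p_t\ge2^{x_t}/2$ for all $t$. Therefore
\[p^\top D\ \ge\ -2m^2\kappa'\,p^\top|D|\ \ge\ -\kappa\,p^\top|B| .\]
That is, $p^\top B\ge0$, and so $\Val(B)\ge0$.
\end{proof}

\section{Upper bounds}\label{sec:upper}

All our algorithms are instances of the following one. When we say that it \emph{finds} a vector $y$, we mean that it outputs floats approximating the entries of $y$ to any requested relative error $2^{-k}$, in time polynomial also in $k$.

\begin{proposition}\label{prop:alg}
There is a polynomial-time algorithm whose input is a system $Q$, a sign $\sigma$, a power of two $\delta\le1/2$ and an integer $L_0$ in binary, and which has the following property. Suppose that some $w\in[0,1]^n$, not known to the algorithm, satisfies these conditions:
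\begin{enumerate}[\em(a)]
\item $\sigma(F^\delta_i(w)-w_i)\ge0$ for all $i\ge1$, where $w_0=1$;
\item any two distinct numbers among $0,1,w_1,\dots,w_n$ differ by at least $2^{-L_0}$;
\item if $\sigma=-1$, then all $w_i$ are positive.
\end{enumerate}
If $\sigma=+1$, the algorithm finds a subsolution $y$ of $Q$ with $y\ge(1-\delta)w$. If $\sigma=-1$, it finds a supersolution $y$ of $Q$ with $y\le(1+\delta)w$.
\end{proposition}
\begin{proof}
We apply Theorem~\ref{thm:search} with $I=\{0,\dots,n\}$, in the coordinates $x_t=\sigma\log_2y_t$.

Let $\kappa$ be the largest power of two that is at most $\delta/(10(n+2))$. Let $L$ be the least power of two that is at least $L_0+2$. Let $\beta$ be the least integer with $2^{-\beta}(L+2)\le\kappa/8$. The grid $S$ consists of $0$ and all floats $\pm m2^e$ with $2^\beta\le m<2^{\beta+1}$ whose absolute value lies in $[2^{-L},L]$. Thus $\log|S|$ is polynomial in the input size. We put $b_0=0$. The other caps are $0$ if $\sigma=+1$, and $L$ if $\sigma=-1$.

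The matrix $B_i^\kappa(y)$ depends only on the ratios $r_t=2^{\sigma u_t}$, where $u=x-x_i\one$. We write it as $B_i^\kappa[u]$. Apart from constants, every term is a nonnegative multiple of $\sigma(2^{\sigma u_t}-1)$ or of $\sigma2^{\sigma u_t}$. Both of these increase with $u_t$, and so $B_i^\kappa[u]$ is entrywise nondecreasing in $u$.

\smallskip
\emph{The tests.} The test $\Pi_0$ always accepts. For $i\ge1$, the test $\Pi_i(u)$ rejects if $\sigma=-1$ and some $u_t=-\infty$. Otherwise it does the following for each splitting, and accepts if any of these runs accepts.

Let $H$ be the matrix whose entries are the sums of the absolute values of the terms of $B_i^0[u]$. Each term can be computed as a float, to any polynomial number of significant bits, in polynomial time. (Separate the integer part of $u_t$ if $|u_t|\ge1$, and use the Taylor series otherwise.) So we can compute a float matrix $\tilde B$ with
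\[B_i^0[u]-\tfrac\kappa4H\ \le\ \tilde B\ \le\ B^0_i[u] .\]
Run Lemma~\ref{lem:lp} on $\tilde B$ with parameter $\kappa/8$. Since $|\tilde B|\le2H$, we have $\tilde B-\frac\kappa8|\tilde B|\ge B_i^{\kappa/2}[u]$. Hence
\begin{equation}\label{eq:sandwich}
\Val(B_i^{\kappa/2}[u])\ge0\ \Longrightarrow\ \text{the run accepts}\ \Longrightarrow\ \Val(B_i^0[u])\ge0 .
\end{equation}

\smallskip
\emph{A robust vector.} Let $h$ be given by Lemma~\ref{lem:bend}, and put $z_t=\sigma\log_2h_t$. The slopes of $\varphi$ lie between $1$ and $1-\sigma\delta$. Together with (b) and (c), this shows that $z\le b$ and that the finite entries of $z$ are at least $-L$. It also shows that, for finite $z_i$, each difference $v=z_t-z_i$ is $0$, or is $-\infty$ (possible only if $\sigma=+1$), or satisfies $2^{-L}\le|v|\le L$.

In the first two cases $\lfloor v\rfloor_S=v$. In the third case $|v-\lfloor v\rfloor_S|\le2^{-\beta}|v|$. The logarithmic derivative of a term at a point $v'\neq0$ has absolute value at most $1+1/|v'|$. So rounding $v$ changes the logarithm of the absolute value of the term by at most $2^{-\beta}(|v|+2)\le\kappa/8$. Thus every term changes by a relative amount of at most $\kappa/4$. It follows that
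\[B_i^{\kappa/2}[u]\ \ge\ B_i^{\kappa}(h)\qquad\text{for all }u\ge\lfloor z-z_i\one\rfloor_S .\]
By Lemma~\ref{lem:bend} and \eqref{eq:sandwich}, $z$ is robust.

\smallskip
\emph{The output.} Theorem~\ref{thm:search} gives a certified $x\ge z$. Put $y_t=2^{\sigma x_t}$. By \eqref{eq:sandwich} and monotonicity, $y$ is good at every $i\ge1$ with $x_i$ finite.

Let $\sigma=+1$. Then $y_i=0$ at the remaining indices, so $y$ is good there too. The caps give $y_t\le1$ for all $t$, including $t=0$. Hence $y\le F(y)\le Q(y)$. Also $y\ge h\ge(1-\delta)w$.

Let $\sigma=-1$. Then all entries of $x$ are finite, $y_0\ge1$, and $y\le h\le(1+\delta)w$. Put $y'=\min(y,\one)$. Then $Q(y')\le F(y)\le y$ and $Q(y')\le\one$. So $y'$ is the required supersolution.
\end{proof}

We begin with termination. For a system $Q$, let $Q^\delta$ be obtained by replacing each call $a\oplus b$ with
\[(1-\delta)(a\oplus b)+\delta\max(a,b)\ =\ \max(a,b)\oplus(1-\delta)\min(a,b).\]
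In the game this means that, with probability $\delta$, only one of the called component and the continuation after it has to terminate, and player 2 chooses which. Nothing else is changed. In particular, tail calls are unaffected. Let $y^\delta\le y^*$ be the GFP of $Q^\delta$.

\begin{theorem}\label{thm:main}
Given a 1-RCSG $A$ and $\delta=2^{-k}$ with $k\ge1$, one can compute in deterministic time polynomial in $|A|$ and $k$ a vector $\tilde y$ of floats with
\[(1-\delta)\,y^\delta\ \le\ \tilde y\ \le\ y^* .\]
\end{theorem}
\begin{proof}
Take $\sigma=+1$ and $w=y^\delta$. At a call, let $(a,b)$ be the pair $(w_j,w_k)$ with its smaller entry multiplied by $1-\delta$. By Lemma~\ref{lem:call},
\[w_i=\Val\mat{a}{1}{a+b}{b}\le\Val\mat{w_j}{1}{a+b}{w_k}=F^\delta_i(w).\]
So $w\le F^\delta(w)\le F^{\delta/2}(w)$. With auxiliary variables $Q^\delta$ is itself a system. Hence Lemma~\ref{lem:sep} provides an $L_0$ with polynomially many digits for which condition (b) holds.

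Proposition~\ref{prop:alg}, run with $\delta/2$, finds a subsolution $y\ge(1-\delta/2)w$. Every subsolution is at most $y^*$. Round $y$ down with relative error at most $\delta/2$.
\end{proof}

The output is always a valid lower bound on the survival values. It is also accurate unless some survival value is very small.

\begin{corollary}\label{cor:eta}
Suppose that we are given a 1-RCSG $A$, a number $\epsilon\in(0,1)$, and a number $\eta\in(0,1]$ such that every survival value of $A$ is $0$ or at least $\eta$. Then we can compute $\tilde y$ with $(1-\epsilon)y^*\le\tilde y\le y^*$ in time polynomial in $|A|$, $\log(1/\epsilon)$ and $\log(1/\eta)$. In particular we can decide the qualitative problem within this time.
\end{corollary}
\begin{proof}
Put $\theta=1-\epsilon/2$, and let $\delta$ be the largest power of two that is at most $\epsilon\eta/2$. We show that $\theta y^*$ is a subsolution of $Q^\delta$. For averages and plays this follows from homogeneity and monotonicity. For a call whose arguments have values $a\ge b$ under $y^*$,
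\[\theta a\oplus(1-\delta)\theta b\ \ge\ (\theta a\oplus\theta b)-\delta\theta b\ =\ \theta(a\oplus b)+\theta b\big((1-\theta)a-\delta\big).\]
The last summand is nonnegative, since either $b=0$ or $a\ge\eta$. So $y^\delta\ge\theta y^*$, and Theorem~\ref{thm:main} applies.
\end{proof}

A finite-state game has no calls, so $y^\delta=y^*$ and no bound $\eta$ is needed. In a turn-based game both players have optimal pure stackless and memoryless strategies \cite{EY15}. Its values are therefore those of a single-exit recursive Markov chain, and we may take $\eta=2^{-\mathrm{poly}(|A|)}$ by \cite{ESY17}.

Theorem~\ref{thm:main} also gives a numerical form of the qualitative problem that is tractable for all games. Let $A_\theta$ be the game in which each call is carried out with probability $\theta$ and skipped otherwise. Its calls have the form $(\theta y_j)\oplus y_k$, and its survival values are nondecreasing in $\theta$. The \emph{critical call probability} $\theta_u$ is the infimum of those $\theta\in[0,1]$ for which $u$ has termination value less than $1$ in $A_\theta$. If there are none, put $\theta_u=1$.

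\begin{corollary}\label{cor:critical}
For every 1-RCSG $A$, the number $\theta_u$ can be approximated to within $2^{-k}$ in time polynomial in $|A|$ and $k$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main} to $A_\theta$. If $\tilde y_u>0$, then $\theta_u\le\theta$. If $\tilde y_u=0$, then $y^\delta_u=0$ in $A_\theta$. For all $a,b\in[0,1]$ we have $\max(a,b)\oplus(1-\delta)\min(a,b)\ge(1-\delta)a\oplus b$. So $u$ has survival value $0$ in $A_{(1-\delta)\theta}$, and $\theta_u\ge\theta-\delta$. Now use bisection on $\theta$, with $\delta=2^{-k-1}$.
\end{proof}

For reachability the positive values are never too small, and we obtain an unconditional result.

\begin{theorem}\label{thm:reach}
The reachability values of a BCSG can be approximated to within relative error $\epsilon$, and hence additive error $\epsilon$, in deterministic time polynomial in the size of the game and $\log(1/\epsilon)$.
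\end{theorem}
\begin{proof}
By Proposition~\ref{prop:sys} we must approximate the LFP $g$ of a system $Q$. It is the limit of the iterates $Q^l(0)$. Let $\alpha$ be the minimum of the positive coefficients in the averages and the reciprocals of the numbers of rows in the plays, or $1$ if there are none.

Whether $Q_i(y)$ is positive depends only on which of its arguments are positive. For a play, the condition is that every column contains a positive entry. If $Q_i(y)$ is positive, it is at least $\alpha$ times its least positive argument. For a play this is seen by mixing the rows uniformly. Hence the set of positive coordinates of $Q^l(0)$ stabilizes by step $n$ and can be computed in polynomial time. Moreover every positive $g_i$ is at least $\eta=\alpha^n$.

Replace the variables with $g_i=0$ by the constant $0$, and replace any call that has an argument $0$ by its other argument. This does not change the remaining coordinates of the LFP. Now $g\ge\eta\one$, and both arguments of every call are at least $\eta$ under $g$.

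Assume that $\epsilon\le1/2$. Put $\theta=1+\epsilon$ and $w=\min(\theta g,\one)$. Let $\sigma=-1$, and let $\delta$ be the largest power of two that is at most $\epsilon\eta^2$. We check that $F^\delta(w)\le w$.

For an average or a play, $F^\delta_i(w)\le\min(\theta g_i,1)=w_i$ by homogeneity and monotonicity. For a call, $F_i^\delta(w)\le1$, because the second column has entries at most $1$. This settles the case $w_i=1$. Otherwise $\theta g_i<1$. Since $g_j,g_k\le g_i$, we then have $w_j=\theta g_j$ and $w_k=\theta g_k$, and
\[F^\delta_i(w)\ \le\ (w_j\oplus w_k)+\delta\ =\ \theta g_i-\theta\epsilon g_jg_k+\delta\ \le\ w_i .\]

Lemma~\ref{lem:sep} provides $L_0$. Proposition~\ref{prop:alg} then finds a supersolution $y$, and
\[g\ \le\ y\ \le\ (1+\delta)w\ \le\ (1+\epsilon)^2g .\]
Running this with a constant fraction of $\epsilon$ proves the theorem.
\end{proof}

\section{Lower bounds}\label{sec:lower}

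The reduction in \cite{EY08} from a quantitative to a qualitative problem makes recursive calls when a finite game is lost. A recursive game can be lost by running forever, so that construction does not apply to it. We use homogeneity instead.

\begin{theorem}\label{thm:quant-qual}
Given a 1-RCSG $A$, a vertex $u$ and a rational $p\in[0,1]$, one can construct in polynomial time a 1-RCSG with a vertex whose termination value is $1$ if and only if $q^*_u\ge p$. The same holds for the condition $q^*_u>p$.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:sys} we may work with systems and their GFPs. Appending equations that do not feed back into the old ones leaves the old coordinates of the GFP unchanged.

\smallskip
\emph{Normalizing the threshold.} We have $q^*_u\ge p$ if and only if $(y^*_u+p)/2\le1/2$. So, after appending an average, the first question has the form ``is $y^*_u\le1/2$?'' and the second has the form ``is $y_u^*<1/2$?''.

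The second form reduces to the first. For $0<d\le1/2$,
\[\Val\mat{\frac12+d}{\frac12}{0}{\frac12+d}=\frac12+\frac{2d^2}{1+4d}.\]
Starting from $d=1/4$, a chain of $m$ such plays produces a variable with value $1/2+d_m$, where $0<d_m\le2^{-2^m}$. By Lemma~\ref{lem:sep}, for a polynomially large $m$ we have $y^*_u<1/2$ if and only if $y^*_u+d_m\le1/2$. This holds if and only if the average of $y^*_u$ and $1/2+d_m$ is at most $1/2$.

\smallskip
\emph{The construction.} We build a system $Q'$ in which the constant $y_0$ becomes a variable. It has variables $y_0,\dots,y_n$ and $f_1,\dots,f_n$, and a variable $s_i$ for each call. Its equations are
\begin{align*}
y_0&=y_u\oplus y_u,\\
y_i&=\min(y_0,f_i) &&\text{for }1\le i\le n,\\
f_i&=F_i(y) &&\text{if $Q_i$ is an average or a play,}\\
f_i&=\Val\mat{y_j}{y_0}{s_i}{y_k},\quad s_i=y_j\oplus y_k &&\text{if }Q_i=y_j\oplus y_k .
\end{align*}
A minimum is a play with a single row, so this is a system. We claim that $y_0$ is positive in the GFP of $Q'$ if and only if $y^*_u>1/2$. This proves the theorem.

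Suppose that $Q'$ has a fixed point with $y_0>0$. In it $y_i\le y_0$ for all $i$, and $s_i\le y_j+y_k$ for every call. Hence
\[y_i\ \le\ f_i\ \le\ F_i(y)\ =\ y_0\,Q_i(y/y_0).\]
So $y/y_0$ is a subsolution of $Q$, and $y/y_0\le y^*$. The equation $y_0=2y_u-y_u^2$ gives $y_u>0$, and then $y_0<2y_u$. Therefore $y^*_u\ge y_u/y_0>1/2$.

Conversely, suppose that $y^*_u>1/2$. Choose $\theta<1$ with $\theta y^*_u>1/2$, and let $\lambda=\min(1-\theta,\ 2\theta y^*_u-1)$. Put
\[y_0=\lambda,\qquad y_i=f_i=\lambda\theta y^*_i,\qquad s_i=y_j\oplus y_k .\]
We check that this is a subsolution of $Q'$. First, $y_u\oplus y_u\ge2\lambda\theta y^*_u-\lambda^2\ge\lambda$. The inequalities for $y_i$ and $s_i$ are immediate. Every argument $y_t$, including $y_0$, is at least $\lambda\theta y^*_t$, where $y_0^*=1$. So the inequality for $f_i$ holds at averages and plays, by homogeneity and monotonicity.

At a call put $a=y^*_j$ and $b=y^*_k$. Then $s_i\ge\lambda\theta(a+b)-\lambda^2\theta^2ab$. Lowering one entry of a matrix lowers its value by at most the same amount. So by Lemma~\ref{lem:call} the right-hand side for $f_i$ is at least
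\[\lambda(\theta a\oplus\theta b)-\lambda^2\theta^2ab\ =\ \lambda\theta(a\oplus b)+\lambda\theta ab\,(1-\theta-\lambda\theta)\ \ge\ \lambda\theta y^*_i .\]
Thus $y_0\ge\lambda>0$ in the GFP of $Q'$.
\end{proof}

\begin{theorem}\label{thm:gap}
Given a 1-RCSG $A$, a vertex $u$, a rational $p\in[0,1]$ and an integer $k$ in unary, one can construct in polynomial time a 1-RCSG with a vertex whose termination value is $1$ if $q^*_u\ge p$, and at most $2^{-2^k}$ otherwise. The same holds for the condition $q^*_u>p$.
\end{theorem}
\begin{proof}
Theorem~\ref{thm:quant-qual} gives a system with a variable $z_0$ whose value in the GFP is $0$ exactly when the condition holds. By Lemma~\ref{lem:sep} the value is otherwise at least $2^{-2^m}$, for a polynomially large $m$. Append the equations
\[z_l=\tfrac12(z_l\oplus z_l)+\tfrac12z_{l-1}\qquad(1\le l\le m),\]
each with an auxiliary variable for its call. The $l$th equation says that $z_l^2=z_{l-1}$. So $z_m=0$ if the condition holds, and $z_m\ge1/2$ otherwise.

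Now append $z_l=z_{l-1}\oplus z_{l-1}$ for $m<l\le m+k$. Each of these equations squares the termination value $1-z_{l-1}$. Hence $1-z_{m+k}$ is $1$ if the condition holds, and at most $2^{-2^k}$ otherwise.
\end{proof}

\begin{corollary}\label{cor:equiv}
For 1-RCSG termination games, the following problems are equivalent under polynomial-time Turing reductions:
\begin{enumerate}[\em(1)]
\item the qualitative problem;
\item the quantitative problem;
\item approximating the value to within a given $\epsilon>0$, written in binary;
\item approximating the value to within any fixed $\epsilon<1/2$.
\end{enumerate}
All of them are hard for $\PosSLP$ and for the square-root sum problem, even if each player has at most two moves at every vertex.
\end{corollary}
\begin{proof}
Theorem~\ref{thm:gap} reduces (2) to both (1) and (4), since $q^*_u\le p$ is the negation of $q^*_u>p$. Problem (1) is a case of (2), problem (4) is a case of (3), and (3) reduces to (2) by bisection.

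The quantitative problem is hard for PosSLP and for the square-root sum problem already for single-exit recursive Markov chains, which have no play vertices \cite{EY09}. Our reductions add only plays with at most two rows and two columns.
\end{proof}

By Lemma~\ref{lem:sep}, every 1-RCSG satisfies the hypothesis of Corollary~\ref{cor:eta} with $\log\log(1/\eta)$ polynomial in $|A|$. So the dependence on $\log(1/\eta)$ in that corollary cannot be replaced by a dependence on $\log\log(1/\eta)$, unless PosSLP is in P.

\section{Conclusions}

We have answered the approximation questions of \cite{EY08} and \cite{EMSY19} for recursive and branching concurrent games. Reachability values of BCSGs can be approximated in polynomial time. Termination values of 1-RCSGs are as hard to approximate as to compute exactly. The difficulty comes only from survival values that are positive but extremely small, and it disappears if an exponentially small perturbation of the calls is allowed.

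We have not determined the exact complexity of the single problem to which Corollary~\ref{cor:equiv} reduces everything. It is PosSLP-hard and lies in the counting hierarchy, and the main open question is whether it is in $\mathrm{P}^{\PosSLP}$. Theorem~\ref{thm:search} reaches doubly exponentially small scales, but it carries only polynomially many significant bits at each scale. Its proof allows the gaps to be split at any points, so one could try splitting them at points predicted by Newton's method. We do not know how to bound the number of rounds in that case.

\end{document}
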